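\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{A short proof of the KAM theorem\\ for singular holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a good perturbation of a nondegenerate singular integrable vector field near the origin of $\C^n$. Stolovitch proved that many of the sets on which the resonant monomials are constant survive as invariant analytic sets of $X$, that $X$ is linearizable on each of them, and that they are indexed by a set of positive measure. We give a short, self-contained proof. It takes place in a Banach algebra of functions on a tube around one fiber. The Newton step is estimated by Cauchy's inequalities in an auxiliary parameter, and the measure by divided differences.
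\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the trajectories of a holomorphic vector field of $\C^n$ near a point where it vanishes. Our purpose is to give a short proof of the KAM theorem that Stolovitch obtained in this setting \cite{Sto05}. We begin with the two theories which that theorem brings together.

\subsection{Integrability and KAM theory for hamiltonian systems}

Near a compact regular level of its first integrals, an integrable hamiltonian system moves linearly on a family of invariant tori. Kolmogorov, Arnold and Moser \cite{Kol,Arn,Mos} showed that many of these tori survive a small hamiltonian perturbation, provided the frequencies vary enough from one torus to another. According to R\"ussmann \cite{Rus}, it suffices that the frequencies do not all lie in one hyperplane, and the small divisors need only obey a condition of Bruno type.

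\subsection{Integrable singularities}

Let $S_1,\dots,S_l$ be linear diagonal vector fields, and let $\pi:\C^n\to\C^p$ be the map whose components are the monomials generating their common first integrals. A vector field $N=\sum_j(a^j\circ\pi)S_j$ is tangent to the fibers of $\pi$ and is linear on each of them. These fibers take the place of the tori. Conditions under which a system can be holomorphically reduced to this form were found by Bruno \cite{Bru,Mar} for $l=1$ and by Stolovitch \cite{Sto00} in general. Recent treatments of Bruno's theorem and of related invariant sets are \cite{RW,MP}.

\subsection{The singular KAM theorem and its proof}

Now add to $N$ terms of high order. The perturbation is called \emph{good} if its successive Lindstedt--Poincar\'e normal forms have the same shape as $N$. This assumption stands in for the hamiltonian character of the perturbation. The theorem of \cite{Sto05}, which builds on ideas of Bibikov and Pliss \cite{BP}, has two parts. Every fiber whose successive frequencies are diophantine survives, together with its linear motion. If $N$ is nondegenerate, the set of such fibers has positive measure. We prove both parts, as Theorems \ref{thm:A} and \ref{thm:B}. Remark \ref{rem:compare} explains how the definition of the normal forms in \cite{Sto05} has to be read.

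Our proof differs from the original one in three ways.
\begin{enumerate}
\item In \cite{Sto05} everything is lifted to $\C^n\times\C^p$, and terms vanishing on the graph of $\pi$ are carried along. We stay in $\C^n$ and use a quotient norm, for which the estimates of compositions, derivatives and truncations are immediate.
\item A single inequality, valid on an interval of radii, records both the size and the order of the remainder. The next remainder is never computed. It appears as the Taylor remainder of a bounded holomorphic function of one parameter.
\item The measure estimate of \cite{Sto05} rests on two theorems of \cite{Rus}, one on smooth extension and one on sublevel sets. We need neither, because Cauchy's formula for a divided difference holds on disconnected sets. The exponent also improves.
\end{enumerate}

The normalization process and the solution of its cohomological equation are Stolovitch's. The idea of paying for small divisors by shrinking the radius while the order doubles is Bruno's. Weighted $\ell^1$ norms are standard in KAM theory (see for instance \cite{Pos}), and so are divided differences in the study of sublevel sets (see \cite{Rog}). The closest later work is that of Garay and van Straten \cite{GS}. They treat versal deformations under an additional assumption on the resonances, and obtain convergence from their general theory of Banach space valued functors. No result of these papers is used below.

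\section{Notation}

We use the maximum norm on vectors and the dual norm on linear forms. For $Q\in\N^n$ we put $|Q|=q_1+\dots+q_n$. We write $D_r\subset\C^n$ for the open polydisc of center $0$ and radius $r$, and $\Delta(b,t)\subset\C^p$ for that of center $b$ and radius $t$. The bracket is $[Y,Y']=DY'\cdot Y-DY\cdot Y'$, and $\Phi^*Y=(D\Phi)^{-1}\,Y\circ\Phi$.

\subsection{The resonant map}

Let $\lambda_1,\dots,\lambda_n$ be linear forms on $\C^l$ which span its dual, and put
\[
S(c)=\sum_{i=1}^n\lambda_i(c)\,x_i\partial_i\quad(c\in\C^l),\qquad (Q,\lambda)=\sum_{i=1}^n q_i\lambda_i .
\]
The fields $S_1,\dots,S_l$ are the images of the standard basis. As in \cite{Sto05}, we assume that the monomials $x^Q$ with $(Q,\lambda)=0$ are exactly the products of $p\ge1$ algebraically independent monomials $x^{R_1},\dots,x^{R_p}$. We put $\pi=(x^{R_1},\dots,x^{R_p})$. In this section and the next, $C$ denotes constants depending only on $S$.

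\begin{lemma}\label{lem:fiber}
Let $0<r\le1$ and $|u_j|\le r^{|R_j|}$ for all $j$. There is a point $x\in\pi^{-1}(u)$ with $\min(r,|u_1|,\dots,|u_p|)\le|x_i|\le r$ for all $i$.
\end{lemma}

\begin{proof}
Each $x^{R_j}$ contains a variable which occurs in no other $x^{R_i}$. Otherwise $d\sum_{i\ne j}R_i-R_j$ would lie in $\N^n$ for large $d$. It would then be a nonnegative combination of $R_1,\dots,R_p$, contrary to their linear independence. Select one such variable for each $j$, give the value $r$ to all the remaining variables, and solve $x^{R_j}=u_j$. The $j$-th selected variable has modulus between $|u_j|$ and $r$.
\end{proof}

\subsection{Norms}

Fix $b\in\pi(D_{1/2})$. For $1/2\le r\le1$ and $t>0$, consider the \emph{tube}
\[
T_b(r,t)=\{x\in D_r:\ \pi(x)\in\Delta(b,t)\}.
\]
Let $\cA_b(r,t)$ be the space of functions on this tube which admit an expansion
\begin{equation}\label{eq:exp}
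f=\sum_{Q\in\N^n,\,P\in\N^p}c_{Q,P}\,x^Q(\pi(x)-b)^P,\qquad \sum|c_{Q,P}|\,r^{|Q|}t^{|P|}<\infty .
\end{equation}
The expansion is not unique. We let $\|f\|_{r,t}$ be the infimum of the last sum over all expansions of $f$. Thus $\cA_b(r,t)$ is the quotient of a weighted $\ell^1$ algebra by the closed ideal of series vanishing on the tube, and so it is a Banach algebra. Its norm dominates the supremum norm and does not increase when $r$ or $t$ decreases. The norm of a vector or a matrix with entries in $\cA_b(r,t)$ is the sum of the norms of its entries. Put $\kappa=1/\max_j|R_j|$.

\begin{lemma}\label{lem:calc}
In \textup{(a)} and \textup{(b)}, let $\tau>0$, $r+\tau\le1$ and $f\in\cA_b(r+\tau,t+\tau)$.
\begin{enumerate}
\item[\textup{(a)}] If $V\in\cA_b(r,t)^n$ and $\|V\|_{r,t}<\kappa\tau$, then $\id+V$ maps $T_b(r,t)$ into $T_b(r+\tau,t+\tau)$. The function $f\circ(\id+V)\in\cA_b(r,t)$ depends holomorphically on $V$, and $\|f\circ(\id+V)\|_{r,t}\le\|f\|_{r+\tau,t+\tau}$.
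\item[\textup{(b)}] We have $\|\partial_if\|_{r,t}\le(\kappa\tau)^{-1}\|f\|_{r+\tau,t+\tau}$.
\item[\textup{(c)}] If $g$ is holomorphic on $\Delta(b,t')$ and $t\le t'/2$, then
\[
\|g\circ\pi-g(b)\|_{r,t}\le C\,(t/t')\sup|g| .
\]
\item[\textup{(d)}] Every $f\in\cA_b(r,t)$ agrees on $\pi^{-1}(b)\cap D_r$ with a holomorphic function on $D_r$ which is bounded by $2\|f\|_{r,t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $\cA_b(r,t)$ we have $\|x_i+V_i\|\le r+\tau\le1$. Changing one factor at a time gives $\|(x+V)^{R_j}-x^{R_j}\|\le|R_j|\kappa\tau\le\tau$, hence $\|(x+V)^{R_j}-b_j\|\le t+\tau$. This yields the inclusion of the tubes. Substituting $x+V$ in any expansion of $f$, we get a normally convergent series of polynomials in $V$, with the stated bound.

(b) Take for $V$ the constant vector $ze_i$ with $|z|<\kappa\tau$, and apply Cauchy's inequality at $z=0$.

(c) By Cauchy's inequalities, the norm is at most $\sup|g|\sum_{P\ne0}(t/t')^{|P|}$.

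(d) Keep the terms with $P=0$ in an expansion which nearly realizes the norm.
\end{proof}

\section{Weights, normal forms and nondegeneracy}

\subsection{Weights}

The \emph{weight} of $x^Q\partial_i$ is the linear form $(Q,\lambda)-\lambda_i$. Let $G$ be the compact group of those $\theta\in(S^1)^n$ for which $\theta^Q=1$ whenever $Q\in\Z^n$ and $(Q,\lambda)=0$. It acts diagonally on $\C^n$ and preserves $\pi$, hence all the tubes. By duality, $\theta^Q$ and $\theta^{Q'}$ agree on $G$ if and only if $(Q,\lambda)=(Q',\lambda)$. So each $\alpha=(Q,\lambda)$ with $Q\in\Z^n$ defines a character $\chi_\alpha(\theta)=\theta^Q$, and distinct $\alpha$ give distinct characters.

For a holomorphic vector field or function $Y$ on a $G$-invariant open set, we put
\[
Y^\alpha=\int_G\chi_\alpha(\theta)^{-1}\,\theta^*Y\,d\theta,\qquad \mean{Y}=\int_G\theta^*Y\,d\theta .
\]
The fields $S(c)$ belong to the complexified Lie algebra of $G$, so $[S(c),Y^\alpha]=\alpha(c)Y^\alpha$ for a vector field $Y$.

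Let $\cW_k$ be the set of nonzero weights of the fields $x^Q\partial_i$ with $2^k<|Q|\le2^{k+1}$, and let $\omega_k(S)=\inf_{\alpha\in\cW_k}|\alpha|$. Multiplication by $x^{R_1}$ preserves weights. Hence, once $2^k\ge|R_1|$, the set $\cW_k$ contains all nonzero weights with $|Q|\le2^{k+1}$.

\begin{lemma}\label{lem:weights}
Let $Y\in\cA_b(r',t)^n$, $r\le r'$ and $2^k\ge|R_1|$. Then $\sum_\alpha\|Y^\alpha\|_{r',t}\le\|Y\|_{r',t}$ and
\[
\Big\|Y-\mean{Y}-\sum_{\alpha\in\cW_k}Y^\alpha\Big\|_{r,t}\le(r/r')^{2^{k+1}}\|Y\|_{r',t}.
\]
\end{lemma}

\begin{proof}
In any expansion of $Y$, the component $Y^\alpha$ is the sum of the terms $c\,x^Q(\pi-b)^P\partial_i$ for which $x^Q\partial_i$ has weight $\alpha$. The terms whose weight is outside $\cW_k\cup\{0\}$ have $|Q|>2^{k+1}$.
\end{proof}

The next lemma recovers the frequencies of an integrable field from the field itself.

\begin{lemma}\label{lem:freq}
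Let $t$ be small enough in terms of $S$, and let $h:\Delta(b,4t)\to\C^l$ be holomorphic. Then
\[
\sup_{\Delta(b,t)}|h|\le Ct^{-1}\sup_{T_b(2/3,4t)}|S(h\circ\pi)| .
\]
\end{lemma}

\begin{proof}
Put $s_j=t$ if $|b_j|\ge2t$, and $s_j=3t$ otherwise. On the torus $|u_j-b_j|=s_j$ we have $t\le|u_j|\le(3/5)^{|R_j|}$. For $u$ on this torus, Lemma \ref{lem:fiber} gives a point $x\in\pi^{-1}(u)$ with $t\le|x_i|\le3/5$. There the components of $S(h\circ\pi)$ are $\lambda_i(h(u))x_i$. Since the $\lambda_i$ span the dual of $\C^l$, the bound holds at $u$. The maximum principle concludes the proof.
\end{proof}

\subsection{Lindstedt--Poincar\'e normal forms}

Let $a$ be a holomorphic map from a neighborhood of $0\in\C^p$ to $\C^l$, and let
\[
N=S(a\circ\pi),\qquad X=N+O(|x|^{m_0+1}).
\]
Define $k_0$ by $2^{k_0}\le m_0<2^{k_0+1}$. For $k\le k_0$ put $X_k=X$, $N_k=N$ and $a_k=a$.

Suppose that, for some $k\ge k_0$, the fields $X_k$ and $N_k=S(a_k\circ\pi)$ are given on a $G$-invariant open set. Put
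\[
A_\alpha=\alpha(a_k\circ\pi),\qquad \cD Y=S\big(D(a_k\circ\pi)\cdot Y\big).
\]
The operator $\cD$ is linear over functions and preserves weights. It annihilates the $S_j$, so $\cD^2=0$. On fields of weight $\alpha$, Leibniz's rule gives $[N_k,\cdot\,]=A_\alpha-\cD$. Where $A_\alpha\ne0$, this operator has the inverse $A_\alpha^{-1}+A_\alpha^{-2}\cD$. Therefore
\begin{equation}\label{eq:U}
U_k=\sum_{\alpha\in\cW_k}\big(A_\alpha^{-1}X_k^\alpha+A_\alpha^{-2}\cD X_k^\alpha\big)
\end{equation}
is the only solution with weights in $\cW_k$ of the \emph{cohomological equation}
\begin{equation}\label{eq:cohom}
[N_k,U_k]=\sum_{\alpha\in\cW_k}X_k^\alpha .
\end{equation}
One step of the normalization is
\begin{equation}\label{eq:step}
\Phi_k=\id+U_k,\qquad X_{k+1}=\Phi_k^*X_k,\qquad N_{k+1}=\mean{X_k}.
\end{equation}
The field $X_{k+1}$ is considered on a $G$-invariant open set where these formulas make sense. Its values do not depend on the choice of that set.

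\begin{definition}
The field $N_k$ is the \emph{Lindstedt--Poincar\'e normal form} of $X$ of order $2^k$. We call $X$ a \emph{good perturbation} of $N$ if at every step $N_{k+1}=S(a_{k+1}\circ\pi)$ for some holomorphic map $a_{k+1}$.
\end{definition}

By Lemma \ref{lem:fiber}, $N_{k+1}$ determines $a_{k+1}$. It is part of Theorem \ref{thm:A} that the domains can be taken large enough. Goodness will be used only on the tubes described in Section \ref{sec:plan}.

\begin{remark}\label{rem:compare}
Up to sign conventions, \eqref{eq:U}--\eqref{eq:step} is the step of \cite[\S6.1]{Sto05} restricted to the graph $\Sigma=\{u=\pi(x)\}$. There too, whole weight components are removed, and the whole component of weight zero is added to the normal form. Our $a_k$ is the map written $a^{2^k}$ there. It is to these normal forms that the proof in \cite{Sto05} applies the goodness assumption and the diophantine conditions.

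The normal forms have to be specified by the construction. The conjugacy equation of \cite[\S3.5]{Sto05}, taken modulo terms of high order in $x$ and terms vanishing on $\Sigma$, does not determine them. Indeed, where $u_1\ne0$, any field $Y$ agrees on $\Sigma$ with $(x^{R_1}/u_1)^mY$. With that equation alone, $N$ would be a normal form of every order for every $X$, and all perturbations would be good. This would include $X=S_1+(x_1x_2)^dx_1\partial_1$ with $S_1=x_1\partial_1-x_2\partial_2$. But along this field $(x_1x_2)^{-d}$ has derivative $-d$, so none of the periodic orbits of $S_1$ off the axes survives.
\end{remark}

\subsection{Nondegeneracy}

A holomorphic map $a:\Delta(0,1)\to\C^l$ is \emph{nondegenerate} if $c\circ a\not\equiv0$ for every nonzero linear form $c$. For a compact set $K\subset\Delta(0,1)$, let $\nu(a,K)$ be the largest order of vanishing of $c\circ a$ at $b$, where $b\in K$ and $|c|=1$. It is finite, because the pairs $(b,c)$ with order at least $j$ form a decreasing sequence of compact sets with empty intersection. The index of nondegeneracy $\mu_0$ of \cite[\S9.1]{Sto05} is defined through the real derivatives of $|c\circ a|^2$, so that $\mu_0=\max(1,2\nu(a,K))$.

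\section{Main results}

We normalize the size of the data on the unit polydisc, as is done in \cite[\S8.1]{Sto05}. We assume that $a$ is holomorphic on $\Delta(0,1)$, that $X$ is holomorphic on $D_1$, and that
\begin{equation}\label{eq:data}
|a|\le M,\qquad |X-N|\le M,\qquad X-N=O(|x|^{m_0+1}).
\end{equation}
Any germ satisfies \eqref{eq:data} with $M=|a(0)|+1$ after a dilation of the coordinates, and dilations commute with the normalization process.

Let $\omega=(\omega_k)_{k\ge1}$ be a \emph{diophantine sequence}, that is, a nonincreasing sequence in $(0,1]$ with $\sum2^{-k}\log(1/\omega_k)<\infty$. Let $0<\gamma\le1$ and $0<\rho\le1/2$, and let $K\subset\pi(D_\rho)$ be compact. Put $K_0=K$,
\[
K_k=\{b\in K_{k-1}:\ |\alpha(a_k(b))|\ge\gamma\omega_{k+1}\ \text{ for all }\alpha\in\cW_k\},\qquad K_\infty=\bigcap_kK_k .
\]

\begin{theorem}\label{thm:A}
Let $X$ be a good perturbation of $N$ satisfying \eqref{eq:data}, with $m_0$ large enough in terms of $S$, $M$, $\omega$ and $\gamma$. Then each $a_k$ is defined near $K_{k-1}$, and the following holds for every $b\in K_\infty$.
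\begin{enumerate}
\item The sequence $a_k(b)$ has a limit $\tilde a(b)$. Thus the normal forms $S(a_k(b))$ converge to the linear diagonal field $S(\tilde a(b))$.
\item There is a biholomorphism $\Theta_b$ from $D_\rho$ onto an open subset of $D_1$ such that
\[
D\Theta_b\cdot S(\tilde a(b))=X\circ\Theta_b\qquad\text{on }\pi^{-1}(b)\cap D_\rho .
\]
\end{enumerate}
In particular, $V_b=\Theta_b(\pi^{-1}(b)\cap D_\rho)$ is an analytic subset of $\Theta_b(D_\rho)$, it is invariant under $X$, and $X|_{V_b}$ is conjugate to the restriction of $S(\tilde a(b))$ to the fiber.
\end{theorem}

We write $\mes$ for Lebesgue measure on $\C^p$.

\begin{theorem}\label{thm:B}
Assume moreover that $a$ is nondegenerate, and that
\begin{equation}\label{eq:strict}
\sum_{k\ge1}2^{kn}\Big(\frac{\omega_{k+1}}{\omega_k(S)}\Big)^{2/\mu}<\infty
\end{equation}
for some integer $\mu\ge\max(1,\nu(a,K))$. There is a constant $C_*$, depending only on $S$, $a$, $K$, $\omega$ and $\mu$, such that
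\[
\mes(K\setminus K_\infty)\le C_*\gamma^{2/\mu}
\]
as soon as $m_0$ is large enough in terms of these data, $M$ and $\gamma$. In particular, if $\mes K>0$ and $\gamma$ is small enough, then $K_\infty$ has positive measure.
\end{theorem}

In \cite{Sto05}, $S$ is assumed to be \emph{strictly diophantine}, which means that $(2^k+n+1)^{n+1}(\omega_k/\omega_k(S))^{2/\mu_0}$ tends to $0$. Then \eqref{eq:strict} holds with $\mu=\mu_0$, since its general term is $O(2^{-k})$. So Theorems \ref{thm:A} and \ref{thm:B} contain the two theorems of \cite[\S4]{Sto05}. When $\nu(a,K)\ge1$, we may also take $\mu=\mu_0/2$.

\section{Plan of the proof}\label{sec:plan}

From now on, $C$ denotes constants depending only on $S$ and $M$. We take $k_0$ large in terms of $S$, $M$, $\omega$ and $\gamma$ whenever this is needed.

Step $k$ takes place on tubes of radius $r_k$ and thickness $t_k$. The thickness is chosen so that the divisors $A_\alpha$ stay invertible:
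\[
t_0=1,\qquad t_{k+1}=4^{-k}\gamma\omega_{k+1}t_k .
\]
Exchanging two summations, we find
\[
\sum_{k\ge0}2^{-k}\log\frac1{t_{k+1}}=2\sum_{j\ge0}2^{-j}\log\frac{4^j}{\gamma\omega_{j+1}}<\infty .
\]
This has two consequences. First, $\log(1/t_{k+1})=o(2^k)$, so that with $q=8/9$,
\begin{equation}\label{eq:summable}
\sum_kt_{k+1}^{-d}\,q^{2^k}<\infty\qquad\text{for every }d .
\end{equation}
Second, the radii
\[
r_{k_0}=7/8,\qquad r_{k+1}=r_k\,t_{k+1}^{6/2^k}
\]
all exceed $3/4$ if $k_0$ is large.

Put $Z_k=X_k-N_k$. We shall prove the following statement for every $k\ge k_0$.

\medskip
\noindent$(H_k)$\quad\emph{For each $b\in K_{k-1}$, the map $a_k$ is holomorphic and bounded by $M+1$ on $\Delta(b,t_k)$, the field $Z_k$ belongs to $\cA_b(r_k,t_k)^n$, and}
\[
\|Z_k\|_{r,t_k}\le(r/r_k)^{2^k}\qquad\text{\emph{for all} } r\in[2/3,r_k].
\]

One step squares the right-hand side and loses a fixed power of $t_{k+1}$. The passage from $r_k$ to $r_{k+1}$ absorbs this loss. At $r=2/3$ the bound is at most $q^{2^k}$, and by \eqref{eq:summable} this outweighs every power of $t_{k+1}^{-1}$. The convergence and the measure estimate both follow from that.

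The formulas \eqref{eq:U} and \eqref{eq:step} do not involve $b$. So, although we estimate on one tube at a time, $X_k$ and $a_k$ are single-valued on the unions of the tubes and of the polydiscs.

\section{Estimate for the cohomological equation}\label{sec:cohom}

Assume $(H_k)$, and fix $b\in K_k$ and $r\in[2/3,r_{k+1}]$. We abbreviate
\[
m=2^k,\quad \tau=t_{k+1},\quad \varepsilon=(r/r_k)^m,\quad \|\cdot\|_j=\|\cdot\|_{r+j\tau,\,(j+1)\tau}\quad(0\le j\le3).
\]
By the definitions, $\varepsilon\le\tau^6$ and $\tau\le m^{-2}$. For large $m$ we have $4\tau\le t_k/2$ and $r_k-r_{k+1}\ge\frac34(1-2^{-1/m})\ge3\tau$. Hence $(H_k)$ and Lemma \ref{lem:calc}(c) give
\begin{equation}\label{eq:start}
\|Z_k\|_3\le(1+3\tau/r)^m\varepsilon\le2\varepsilon,\qquad \|a_k\circ\pi\|_3\le C,\qquad\|N_k\|_3\le C .
\end{equation}

\begin{lemma}\label{lem:U}
We have $\|U_k\|_2\le C\tau^{-3}\varepsilon$.
\end{lemma}

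\begin{proof}
Let $\alpha\in\cW_k$. Then $|\alpha|\le Cm$, and Lemma \ref{lem:calc}(c) gives
\[
\|A_\alpha-\alpha(a_k(b))\|_3\le Cm\tau/t_k=C\gamma\omega_{k+1}/m\le\gamma\omega_{k+1}/2 .
\]
Since $b\in K_k$, the Neumann series shows that $A_\alpha$ is invertible, with $\|A_\alpha^{-1}\|_3\le2/(\gamma\omega_{k+1})\le\tau^{-1}$. By Lemma \ref{lem:calc}(b), $\|\cD Y\|_2\le C\tau^{-1}\|Y\|_2$. Finally $X_k^\alpha=Z_k^\alpha$, and $\sum_\alpha\|Z_k^\alpha\|_2\le2\varepsilon$ by Lemma \ref{lem:weights}. Insert these bounds in \eqref{eq:U}.
\end{proof}

\section{The induction}

\begin{proposition}\label{prop:ind}
The statement $(H_k)$ holds for all $k\ge k_0$. Moreover, for $b\in K_k$ and $f\in\cA_b(r_k,t_k)$, the map $\Phi_k$ sends $T_b(r_{k+1},t_{k+1})$ into $T_b(r_k,t_k)$, and
\begin{align}
\sup_{\Delta(b,t_{k+1})}|a_{k+1}-a_k|&\le Ct_{k+1}^{-1}\,q^{2^k},\label{eq:da}\\
\|f\circ\Phi_k\|_{r_{k+1},t_{k+1}}&\le\|f\|_{r_k,t_k},\label{eq:comp}\\
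\|f\circ\Phi_k-f\|_{2/3,t_{k+1}}&\le2t_{k+1}^{-5}\,q^{2^k}\|f\|_{r_k,t_k}.\label{eq:diff}
\end{align}
\end{proposition}

\begin{proof}
The Taylor coefficients of $X-N$ are bounded by $M$ and vanish for $|Q|\le2^{k_0}$. So for $r\le r_{k_0}=7/8$,
\[
\|Z_{k_0}\|_{r,t_{k_0}}\le(r/r_{k_0})^{2^{k_0}}\,nM\sum_{|Q|>2^{k_0}}(7/8)^{|Q|}.
\]
This gives $(H_{k_0})$ when $k_0$ is large. Now assume $(H_k)$, together with \eqref{eq:da} for the earlier steps, and keep the notation of Section \ref{sec:cohom}.

\smallskip
\emph{The new frequencies.} Since $X$ is good, $\mean{Z_k}=S((a_{k+1}-a_k)\circ\pi)$. This field is bounded on $T_b(2/3,4\tau)$ by $\|Z_k\|_{2/3,t_k}\le q^m$, so Lemma \ref{lem:freq} gives \eqref{eq:da}. Summing \eqref{eq:da} from $k_0$ to $k$ and using \eqref{eq:summable}, we get $|a_{k+1}|\le M+1$ on $\Delta(b,\tau)$.

\smallskip
\emph{The new remainder.} Put $L=\tau^5/\varepsilon$, so that $L\ge\tau^{-1}\ge2$. Put $V(z)=zU_k$ for complex $z$. By Lemma \ref{lem:U},
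\begin{equation}\label{eq:V}
V(0)=0,\qquad V'(0)=U_k,\qquad \|V(z)\|_1\le C\tau^2\quad\text{for }|z|<L .
\end{equation}
Hence $\|V(z)\|_0<\kappa\tau$, and $\|DV(z)\|_0\le C\tau\le1/2$ by Lemma \ref{lem:calc}(b). Also $\|N_k+zZ_k\|_1\le C$ by \eqref{eq:start}. Lemma \ref{lem:calc}(a) and the Neumann series now show that
\[
F(z)=(I+DV(z))^{-1}\,(N_k+zZ_k)\circ(\id+V(z))
\]
is a holomorphic function of $z$, for $|z|<L$, with values in $\cA_b(r,\tau)^n$ and with $\|F(z)\|_0\le C$. By Cauchy's inequalities,
\[
\|F(1)-F(0)-F'(0)\|_0\le C\sum_{j\ge2}L^{-j}\le C\tau^{-10}\varepsilon^2 .
\]
We have $F(1)=X_{k+1}$, $F(0)=N_k$ and $F'(0)=Z_k-[N_k,U_k]$. By \eqref{eq:cohom}, and since $N_{k+1}=N_k+\mean{Z_k}$,
\[
Z_{k+1}=\big(F(1)-F(0)-F'(0)\big)+\Big(Z_k-\mean{Z_k}-\sum_{\alpha\in\cW_k}Z_k^\alpha\Big).
\]
By Lemma \ref{lem:weights}, the second term has norm at most $(r/r_k)^{2m}\|Z_k\|_{r_k,t_k}\le\varepsilon^2$. As $\varepsilon^2=\tau^{12}(r/r_{k+1})^{2m}$, we obtain
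\[
\|Z_{k+1}\|_{r,\tau}\le C\tau^2(r/r_{k+1})^{2m}\le(r/r_{k+1})^{2m}.
\]
This holds for every $r\in[2/3,r_{k+1}]$, which proves $(H_{k+1})$.

\smallskip
\emph{The change of variables.} By Lemma \ref{lem:calc}(a), $z\mapsto f\circ(\id+V(z))$ is holomorphic for $|z|<L$, and is bounded by $\|f\|_{r_k,t_k}$ in the norm $\|\cdot\|_0$. Taking $r=r_{k+1}$ and $z=1$ gives the inclusion of the tubes and \eqref{eq:comp}. For $r=2/3$ we have $L^{-1}\le\tau^{-5}q^m$, and the Schwarz lemma gives \eqref{eq:diff}.
\end{proof}

\section{Existence of the invariant analytic sets}

We prove Theorem \ref{thm:A}. Let $b\in K_\infty$. The sequence $a_k(b)$ converges by \eqref{eq:da} and \eqref{eq:summable}.

Put $\Psi_{k_0}=\id$ and $\Psi_{k+1}=\Psi_k\circ\Phi_k$. The map $\Psi_k$ sends $T_b(r_k,t_k)$ into $D_{7/8}$, and on this tube
\begin{equation}\label{eq:conj}
D\Psi_k\cdot(N_k+Z_k)=X\circ\Psi_k .
\end{equation}
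By \eqref{eq:comp} we have $\|\Psi_k\|_{r_k,t_k}\le n$. By \eqref{eq:diff} and Lemma \ref{lem:calc}(d), $\Psi_{k+1}-\Psi_k$ agrees on $\pi^{-1}(b)\cap D_{2/3}$ with a holomorphic map $\psi_k:D_{2/3}\to\C^n$ bounded by $Ct_{k+1}^{-5}q^{2^k}$. By \eqref{eq:summable}, the maps
\[
\Theta^k=\id+\sum_{k_0\le i<k}\psi_i
\]
converge uniformly on $D_{2/3}$ to a map $\Theta_b$, and $\Theta_b-\id$ is as small as we wish if $k_0$ is large. By Cauchy's inequalities, $D\Theta_b-I$ then has operator norm at most $1/2$ on the convex set $D_{1/2}$. So $\Theta_b$ is a biholomorphism from $D_{1/2}$ onto an open subset of $D_1$.

It remains to pass to the limit in \eqref{eq:conj} at the points of $\pi^{-1}(b)\cap D_{1/2}$. There $N_k$ equals $S(a_k(b))$, whose flow preserves $\pi^{-1}(b)$. Since $\Psi_k=\Theta^k$ on this fiber, we get
\[
D\Psi_k\cdot N_k=D\Theta^k\cdot S(a_k(b)).
\]
By Lemma \ref{lem:calc}(b), $\|D\Psi_k\|_{1/2,\,t_k/2}\le Ct_k^{-1}$. Hence $|D\Psi_k\cdot Z_k|\le Ct_k^{-1}q^{2^k}$, which tends to $0$. In the limit, \eqref{eq:conj} becomes $D\Theta_b\cdot S(\tilde a(b))=X\circ\Theta_b$. \qed

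\section{The measure of the set of diophantine fibers}

\subsection{Small values of a perturbed nondegenerate map}

The corrections $a_{i+1}-a_i$ are defined only on thin neighborhoods of compact sets. The following lemma handles them without extending them.

\begin{lemma}\label{lem:sub}
Let $a$ be nondegenerate and $\mu\ge\max(1,\nu(a,K))$. There are constants $\beta\in(0,1]$ and $C_1$, depending only on $a$, $K$ and $\mu$, with the following property. Let $E\subset K$ be compact. Let $h_i:\bigcup_{b\in E}\Delta(b,s_i)\to\C^l$, with $0<s_i\le1$, be finitely many holomorphic maps such that
\[
(\mu+1)\sum_is_i^{-\mu}\sup|h_i|\le\beta .
\]
Then, for every linear form $c$ of norm $1$, the function $f=c\circ(a+\sum_ih_i)$ satisfies
\[
\mes\{b\in E:\ |f(b)|<\eta\}\le C_1\eta^{2/\mu}\qquad\text{for all }\eta>0 .
\]
\end{lemma}

\begin{proof}
The divided difference of a holomorphic function $g$ at distinct points $z_0,\dots,z_j$ of $\C$ is
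\begin{equation}\label{eq:dd}
\sum_{d=0}^j\frac{g(z_d)}{\prod_{e\ne d}(z_d-z_e)}=\frac1{2\pi\sqrt{-1}}\int_{\partial\Omega}\frac{g(z)\,dz}{\prod_{e}(z-z_e)} .
\end{equation}
Here $\Omega$ is a finite union of discs containing the points, and $g$ is holomorphic near its closure. The set $\Omega$ need not be connected.

Let $b_0\in K$ and $|c_0|=1$. There are $j\le\mu$ and a vector $v$ with $|v|=1$ such that $\partial_v^j(c_0\circ a)(b_0)\ne0$. The integral in \eqref{eq:dd} depends continuously on the points and on $g$, and equals $g^{(j)}(z_0)/j!$ when the points coincide. So there are a ball $B$ around $b_0$, a neighborhood $O$ of $c_0$ and a number $\beta\in(0,1]$ with the following property: if $c\in O$ and the $j+1$ points $b+z_dv$ lie in $B$, then the divided difference of $z\mapsto c(a(b+zv))$ has modulus at least $2\beta$. Finitely many of the sets $B\times O$ cover $K\times\{|c|=1\}$. We keep the smallest of their constants $\beta$.

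We may assume $\eta\le\beta$, since for $\eta>\beta$ the estimate holds with $C_1=\beta^{-2/\mu}\mes K$. Fix $c$, and one of the sets $B\times O$ with $c\in O$. It suffices to bound the measure of $E'=\{b\in E\cap B:|f(b)|<\eta\}$.

Suppose that $j+1$ distinct points $b+z_dv$ lie in $E'$. Apply \eqref{eq:dd} to $z\mapsto c(h_i(b+zv))$, taking for $\Omega$ the union of the discs of radius $s<s_i$ centered at the $z_d$. The boundary of $\Omega$ has length at most $2\pi(j+1)s$ and is at distance at least $s$ from each $z_d$. Letting $s$ tend to $s_i$, we see that this divided difference is at most $(j+1)s_i^{-j}\sup|h_i|$ in modulus. Therefore the divided difference of $z\mapsto f(b+zv)$ has modulus at least $\beta$. If the $z_d$ are at mutual distances at least $\delta$, the left-hand side of \eqref{eq:dd} then gives
\[
\beta<(j+1)\,\eta\,\delta^{-j}.
\]
For $j=0$ this is impossible, so $E'$ is empty. For $j\ge1$ it is impossible with $\delta=((j+1)\eta/\beta)^{1/j}$. So on each complex line of direction $v$, the set $E'$ is covered by at most $j$ discs of radius $\delta$. By Fubini's theorem, $\mes E'$ is at most a constant times $\eta^{2/j}\le\eta^{2/\mu}$.
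\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $k\ge1$. We apply Lemma \ref{lem:sub} with $E=K_{k-1}$, and with $h_i=a_{i+1}-a_i$ and $s_i=t_{i+1}$ for $k_0\le i<k$. Then $a+\sum h_i=a_k$. By \eqref{eq:da} and \eqref{eq:summable}, the smallness condition holds for all $k$ at once if $k_0$ is large.

Take $c=\alpha/|\alpha|$ with $\alpha\in\cW_k$, and $\eta=\gamma\omega_{k+1}/\omega_k(S)$. Since $\cW_k$ has at most $n3^n2^{kn}$ elements,
\[
\mes(K_{k-1}\setminus K_k)\le C_1\,n3^n\,2^{kn}\Big(\frac{\gamma\omega_{k+1}}{\omega_k(S)}\Big)^{2/\mu}.
\]
Summing over $k$ and using \eqref{eq:strict} proves the theorem. \qed

\section{Where good perturbations come from}

We end with two examples, which are not needed for the proofs above. Let $n=2l$, with coordinates $(\xi,\zeta)\in\C^l\times\C^l$, and let $S_j=\xi_j\partial_{\xi_j}-\zeta_j\partial_{\zeta_j}$. Then $\pi=(\xi_1\zeta_1,\dots,\xi_l\zeta_l)$. Keeping the terms of weight zero in \eqref{eq:exp}, we see that the mean of a function of $\cA_b(r_k,t_k)$ has the form $g\circ\pi$. Likewise, the mean of a vector field has the form
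\begin{equation}\label{eq:mean}
\sum_j(f_j\circ\pi)\,\xi_j\partial_{\xi_j}+(g_j\circ\pi)\,\zeta_j\partial_{\zeta_j}.
\end{equation}
The functions $g$, $f_j$ and $g_j$ are holomorphic on $\Delta(b,t_k)$, because $|u_i|<r_k^2$ there.

\subsection{The reversible case}

Let $\sigma(\xi,\zeta)=(\zeta,\xi)$ and suppose $\sigma^*X=-X$, as for the systems of Bibikov and Pliss. The involution $\sigma$ preserves $\pi$ and changes the sign of the $S_j$ and of the weights. Assume $\sigma^*X_k=-X_k$. Then $\sigma^*U_k$ also solves \eqref{eq:cohom}, so it equals $U_k$. Hence $\Phi_k$ commutes with $\sigma$, and $X_{k+1}$ is reversible. The field $\mean{X_k}$ is reversible too, which forces $g_j=-f_j$ in \eqref{eq:mean}. Thus $X$ is a good perturbation.

\subsection{The hamiltonian case}

Both theorems remain true if $\Phi_k$ in \eqref{eq:step} is replaced by the time-one map of $U_k$. Indeed, the proof of Proposition \ref{prop:ind} uses only that $V(z)$ is holomorphic and satisfies \eqref{eq:V}. By Lemma \ref{lem:calc}(a), the map $V\mapsto U_k\circ(\id+V)$ is holomorphic and bounded by $\|U_k\|_2$ on the ball $\|V\|_1<\kappa\tau$. Since $L\|U_k\|_2\le C\tau^2$, Picard's method solves $V'=U_k\circ(\id+V)$, $V(0)=0$ for $|z|<L$, and the solution satisfies \eqref{eq:V}.

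With this variant, every hamiltonian perturbation $X$ of a hamiltonian field $N$ is good. Suppose that $N_k$ is hamiltonian and that $X_k$ has a hamiltonian $H_k\in\cA_b(r_k,t_k)$. Write $\mean{H_k}=g\circ\pi$. Since $G$ acts symplectically, $N_{k+1}$ is the hamiltonian field of $g\circ\pi$, that is, $N_{k+1}=S(\nabla g\circ\pi)$. The hamiltonian field of $\sum_{\alpha\in\cW_k}H_k^\alpha/A_\alpha$ solves \eqref{eq:cohom}, so it equals $U_k$. Hence $\Phi_k$ is symplectic. The field $X_{k+1}$ has the hamiltonian $H_k\circ\Phi_k$, which lies in $\cA_b(r_{k+1},t_{k+1})$ by \eqref{eq:comp}, and the induction continues.

\end{document}
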